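# Rectifiability of ergodic measures whose non-zero Lyapunov exponents have one sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhrmann and Wang proved that the measures on certain strange non-chaotic attractors are rectifiable, and expected this to hold more widely. We prove it for every ergodic measure with non-zero fibre exponent of every $C^1$ quasiperiodically forced circle diffeomorphism. If the map is $C^r$, $1\le r\le\infty$, the measure is carried by countably many $C^r$ graphs. We also remove the skew product structure. For any $C^{1+\alpha}$ diffeomorphism, an ergodic measure with $c$ zero exponents, whose other exponents have one sign, is either $c$-rectifiable or carried by an $\mathcal H^c$-null set.

## 1. Introduction

A finite Borel measure $\mu$ is **$c$-rectifiable** if $\mu\ll\mathcal H^c$ and $\mu$ is carried by countably many Lipschitz images of subsets of $\mathbb R^c$. Here $\mathcal H^c$ is Hausdorff measure.

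An *invariant graph* of a skew product $(\theta,x)\mapsto(\theta+\omega,g_\theta(x))$ is a measurable map $\phi$ with $g_\theta(\phi(\theta))=\phi(\theta+\omega)$ almost everywhere. We write $\mu_\phi$ for the lift of Lebesgue measure to the graph. A *strange non-chaotic attractor* (SNA) is an invariant graph with negative fibre Lyapunov exponent and no continuous representative.

### Previous results

Rectifiability of $\mu_\phi$ is known for three classes of SNAs:

- pinched skew products with Diophantine frequency and a large parameter (Gröger–Jäger [GJ]);
- an open class of non-smooth saddle-node bifurcations with Diophantine frequency (Fuhrmann–Gröger–Jäger [FGJ]);
- a $C^1$-open set of families of forced circle diffeomorphisms with Diophantine frequency, for parameters outside a set of small measure (Fuhrmann–Wang [FW]).

These proofs use strong quantitative hyperbolicity and slow recurrence to critical regions, and they produce Lipschitz graphs. To our knowledge they are the best rectifiability results for SNAs. Fuhrmann and Wang expect rectifiability for a larger class of zero entropy measures with one non-vanishing exponent.

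Two general results are related. Stark [S] proved Whitney regularity of invariant graphs when the iterates contract the whole fibre, possibly non-uniformly. That hypothesis never holds for circle diffeomorphisms. For a $C^2$ diffeomorphism and an ergodic measure with $c$ zero exponents and no positive ones, Ledrappier and Young [LY] bound the pointwise dimension by $c$. A dimension bound does not imply rectifiability.

### New results

Let $\Theta$ be a closed manifold, $M$ a manifold, and
$$F(\theta,x)=(T\theta,g(\theta,x))$$
a self-map of $\Theta\times M$, with $T$ a diffeomorphism. The fibre maps $g_\theta=g(\theta,\cdot)$ need not be invertible. Write $F^n(\theta,x)=(T^n\theta,g^n_\theta(x))$. Let $\mu$ be a compactly supported ergodic probability measure, with projection $\nu$ to $\Theta$ and conditional measures $\mu_\theta$. Put
$$\lambda=\lim_n\frac1n\int\log\|\partial_xg^n_\theta\|\,d\mu,\qquad \chi=\max\Big\{0,\ \lim_n\frac1n\int\log\|DT^{-n}\|\,d\nu\Big\}.$$

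**Theorem A.** *Let $F$ be $C^r$, $r\in\mathbb N\cup\{\infty\}$, and suppose $\lambda+s\chi<0$ for all integers $1\le s\le r$. Then there is $k\in\mathbb N$ with the following property. For every $\varepsilon>0$ there are a compact set $K\subset\Theta$ with $\nu(K)>1-\varepsilon$, and $C^r$ maps $\psi_1,\dots,\psi_k$ from a neighbourhood of $K$ to $M$, such that*
$$\mu_\theta=\frac1k\sum_{i=1}^k\delta_{\psi_i(\theta)}\qquad(\theta\in K).$$
*If $T$ is $C^1$, $g$ is only locally Lipschitz with $\partial_xg$ continuous, and $\lambda+\chi<0$, then the same holds with Lipschitz maps $\psi_i$.*

**Corollary.** *Let $F$ be $C^r$, $1\le r\le\infty$, and let $T$ be any minimal translation of $\mathbb T^d$. Suppose that $\lambda<0$, or that the fibre maps are circle diffeomorphisms and $\lambda\ne0$. Then $\mu$ is $d$-rectifiable and is carried by countably many $C^r$ graphs.*

Indeed, $\chi=0$ and $\nu$ is Lebesgue measure, so $\mu\ll\mathcal H^d$. If $\lambda>0$, apply Theorem A to $F^{-1}$.

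The case $d=r=1$ contains the main theorem of [FW]. It needs no Diophantine condition, parameter exclusion, largeness assumption or minimality of $F$. For $r=\infty$, every SNA of a smooth system agrees with a smooth function outside a set of arbitrarily small measure.

The second theorem needs no skew product structure.

**Theorem B.** *Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold $N$, $0<\alpha\le1$, and let $\mu$ be an ergodic probability measure. Suppose that $0$ is a Lyapunov exponent of multiplicity $c\ge1$ and that all non-zero exponents have the same sign. Then either $\mu$ is carried by an $\mathcal H^c$-null set, or $\mu$ is $c$-rectifiable.*

Thus the necessary condition $\mu\ll\mathcal H^c$ is also sufficient. This gives a precise answer to the expectation of [FW] for all $C^{1+\alpha}$ diffeomorphisms. The first alternative does occur, for example at a saddle-node fixed point.

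The hypotheses and conclusions are sharp in the following senses.

**Proposition C.**

1. *Let $F$ be a real-analytic skew product over a minimal translation of $\mathbb T^d$. An invariant graph that agrees with a local analytic map on a set of positive measure has an analytic representative. So no SNA of $F$ is carried by countably many analytic graphs.*
2. *For finite $r$, the graphs in the Corollary cannot in general be taken $C^{r+1}$.*
3. *There is an analytic quasiperiodically forced circle diffeomorphism with an invariant graph such that $\lambda=0$ and $\mu_\phi$ vanishes on every Lipschitz curve.*
4. *Over every irrational rotation there is a $C^\infty$ skew product diffeomorphism with surface fibres and an invariant graph with fibre exponents $\lambda^-<0<\lambda^+$, such that $\mu_\phi$ vanishes on every Lipschitz curve. So the sign condition in Theorem B cannot be replaced by zero entropy.*

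Throughout, $C$ denotes a constant that may change from line to line.

## 2. Perturbed matrix products

**Lemma 1.** *Let $\tau$ be an ergodic transformation of a probability space. Let $A$ be a bounded measurable matrix cocycle over $\tau$ whose top exponent is less than $\lambda'\in\mathbb R$. There are $\eta_0>0$ and a finite measurable function $W\ge1$ such that, for almost every $z$ and all $n\ge0$,*
$$\|A_{n-1}\cdots A_0\|\le W(z)e^{\lambda'n}\quad\text{whenever }\|A_j-A(\tau^jz)\|\le\eta_0\text{ for all }j<n.$$
*If $\tau$ is invertible, then $\frac1n\log W(\tau^{\pm n}z)\to0$ almost everywhere.*

*Proof.* Let $A^{(p)}$ be the $p$-step product. Choose $p$ and $\delta>0$ so that the bounded function $\varphi=\frac1p\log(\|A^{(p)}\|+\delta)$ has integral less than $\lambda'$. For small $\eta_0$, every perturbed block satisfies $\|A_{j+p-1}\cdots A_j\|\le e^{p\varphi(\tau^jz)}$.

Cut the product into such blocks, starting in a fixed residue class modulo $p$. At most $2p$ factors are left over. The geometric mean of the $p$ resulting bounds gives
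$$\|A_{n-1}\cdots A_0\|\le C\exp\sum_{j<n}\varphi(\tau^jz).$$
Put $W=C\sup_{n\ge0}\exp\sum_{j<n}(\varphi\circ\tau^j-\lambda')$, which is finite by Birkhoff's theorem. The function $\log W\circ\tau-\log W$ is bounded. Hence $\frac1n\log W(\tau^{\pm n}z)$ converges, and the limit is $0$ by Poincaré recurrence. ∎

The difference of two orbits of a $C^1$ map evolves by the averages of the derivative over the segments joining them. Lemma 1 applies to these *mean value matrices* as long as both orbits stay close to the reference orbit.

## 3. Proof of Theorem A

We construct candidate Taylor polynomials and verify Whitney's compatibility condition, as in [S]. The main difficulty is that contraction is only local. We use Lusin's theorem to bring two backward orbits together at a common time of order $\log(1/\delta)$, where $\delta$ is their distance in the base. Common good times are also used in [FW], together with a multiscale analysis.

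Embed $\Theta\subset\mathbb R^p$ and $M\subset\mathbb R^q$, with nearest point retractions $\Pi_\Theta,\Pi_M$. Replace $g$ by a compactly supported map $\mathbb R^p\times\mathbb R^q\to\mathbb R^q$ equal to $g(\Pi_\Theta\theta,\Pi_Mx)$ near $\operatorname{supp}\mu$. Let $S:\mathbb R^p\to\mathbb R^p$ be compactly supported and equal to $T^{-1}\Pi_\Theta$ near $\Theta$. This preserves the regularity, $\lambda$ and $\chi$. Put $A=\partial_xg$.

### Step 1. The conditional measures have finite support

This is the argument of Le Jan and Ruelle–Wilkinson [LJ, RW]. Fix $a>0$ with $\lambda<-a$. By Lemma 1 and induction, there is $\eta>0$ such that for almost every $z=(\theta,x)$,
$$g_\theta^n\big(B(x,\eta/W(z))\big)\subset \bar B(g^n_\theta(x),\eta e^{-an})\qquad(n\ge0).$$
Almost surely $x\in\operatorname{supp}\mu_\theta$. So there is $p_0>0$ such that, for a set of $\theta$ of measure at least $p_0$, one of these initial balls has $\mu_\theta$-mass at least $p_0$.

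Since $T$ is invertible, $(g_\theta)_*\mu_\theta=\mu_{T\theta}$. Therefore the sets
$$\{\theta:\ \text{some closed ball of radius }\eta e^{-an}\text{ has }\mu_\theta\text{-mass}\ge p_0\}$$
have measure at least $p_0$. They decrease in $n$, and $\mu_\theta$ has an atom for $\theta$ in their intersection.

The function $(\theta,x)\mapsto\mu_\theta\{x\}$ does not decrease along orbits, so it is almost everywhere a positive constant. Hence $\mu_\theta$ is uniform on $k$ distinct points $\phi_1(\theta),\dots,\phi_k(\theta)$, with each $\phi_i$ measurable. Over an invariant set of full measure, $F$ is a bijection of the union $X$ of these graphs.

For $z\in X$ write $z_j=(\theta_j,x_j)=F^{-j}z$. Call a measurable function $h$ on $X$ *tempered* if $\sup_{j\ge0}e^{-\sigma j}\|h(z_j)\|<\infty$ almost everywhere, for every $\sigma>0$. Sums and products of tempered functions are tempered. So is $\sum_je^{-\sigma j}h(z_j)$, for tempered $h$ and $\sigma>0$.

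### Step 2. Candidate Taylor polynomials

Fix an integer $1\le s\le r$, and $a,b>0$ with $\lambda<-a$, $\chi<b$ and $sb<a$. Lemma 1 gives a tempered $W$ with
$$\|A(z_{i+1})\cdots A(z_j)\|\le W(z_j)e^{-a(j-i)},\qquad \|DS(\theta_{j-1})\cdots DS(\theta_0)\|\le W(z)e^{bj}.\tag{1}$$
Both bounds persist when each factor is perturbed by at most $\eta_0$.

For a map $P:\mathbb R^p\to\mathbb R^q$, put $(\Gamma P)(t)=g(St,P(St))$. We seek polynomials
$$P_z(t)=x+\sum_{l=1}^s\frac1{l!}J_l(z)(t-\theta)^{\otimes l}$$
such that $P_z$ is the Taylor polynomial of $\Gamma P_{z_1}$ at $\theta$. By the chain rule, this means
$$J_l(z)=A(z_1)J_l(z_1)DS(\theta)^{\otimes l}+Q_l(z),$$
where $Q_l(z)$ is a polynomial in $J_1(z_1),\dots,J_{l-1}(z_1)$ with bounded coefficients. Define inductively
$$J_l(z)=\sum_{j\ge0}A(z_1)\cdots A(z_j)\,Q_l(z_j)\,(DS^j(\theta))^{\otimes l}.$$
By (1) and $lb<a$, the series converges to a tempered solution. It does not depend on $s$.

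For $0<h\le1$ let
$$R(z,h)=\sup_{0<|t-\theta|\le h}\frac{|P_z(t)-\Gamma P_{z_1}(t)|}{|t-\theta|^s}.$$
By Taylor's theorem, $R(z,h)\to0$ as $h\to0$. Also $R(z,1)$ is bounded by a polynomial in the $\|J_l(z_1)\|$, so it is tempered. Consequently, for each $\sigma>0$ and almost every $z$,
$$\sup_{j\ge0}e^{-\sigma j}R(z_j,h)\to0\qquad(h\to0).\tag{2}$$

### Step 3. A common good time

Choose $s/a<\beta_1<\beta_2<1/b$, and then $\sigma>0$ with $(b+2\sigma)\beta_2<1$. It follows that $sb+2\sigma<a$.

By Lusin's theorem there is a compact $K_0$ with $\nu(K_0)>1/2$, on which the $\phi_i$ are continuous and over which $W$ is bounded. By the theorems of Lusin and Egorov there is a compact $K$ with $\nu(K)>1-\varepsilon$ such that:

- the $\phi_i$ are continuous on $K$;
- for $z\in X$ over $K$, we have $W(z_j),\|J_l(z_j)\|\le Ce^{\sigma j}$, and (2) holds uniformly;
- the Birkhoff averages of $1_{K_0}$ under $T^{-1}$ converge to $\nu(K_0)$ uniformly on $K$.

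Let $\theta,\theta'\in K$, with $\delta=|\theta-\theta'|>0$ small. All $o(\cdot)$ terms below are uniform as $\delta\to0$.

Each of the two backward orbits lies in $K_0$ at more than half of the times in $[\beta_1\log\frac1\delta,\beta_2\log\frac1\delta]$. So this interval contains an $n$ with $T^{-n}\theta,T^{-n}\theta'\in K_0$. By the choice of $\beta_1$ and $\beta_2$,
$$e^{(b+2\sigma)n}\delta=o(1),\qquad e^{-an}=o(\delta^s).\tag{3}$$

Fix $z=(\theta,\phi_i(\theta))$. Then $x_n=\phi_l(\theta_n)$ for some $l$. Define
$$z'=(\theta',x')=F^n\big(T^{-n}\theta',\phi_l(T^{-n}\theta')\big),$$
and write $z'_j=(\theta'_j,x'_j)=F^{-j}z'$.

### Step 4. Comparing the polynomials

We claim that
$$\sup_{|t-\theta|\le\delta}|P_{z'}(t)-P_z(t)|=o(\delta^s).\tag{4}$$

Fix such a $t$ and put $t_j=S^jt$. By (1), (3) and induction, $|t_j-\theta_j|\le Ce^{bj}\delta$ for $j\le n$. This applies also to $t=\theta'$, so $|t_j-\theta'_j|\le Ce^{bj}\delta$.

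Put $u_j=P_{z_j}(t_j)$, $u'_j=P_{z'_j}(t_j)$ and $v_j=u'_j-u_j$. Then
$$|u_j-x_j|+|u'_j-x'_j|\le Ce^{(b+\sigma)j}\delta=o(1)\qquad(j\le n).$$
Uniform continuity of $\phi_l$ on $K_0$ gives $|x_n-x'_n|=o(1)$. Hence $v_n=o(1)$.

By the definition of $R$ and by (2), for $j<n$,
$$v_j=A_{j+1}v_{j+1}+e_j,\qquad |e_j|\le o(1)\,e^{\sigma j}(e^{bj}\delta)^s,$$
where $A_j=\int_0^1\partial_xg(t_j,u_j+\xi v_j)\,d\xi$.

There is a fixed $\eta_1>0$ such that, for small $\delta$, the bound $|v_j|\le\eta_1$ implies $\|A_j-A(z_j)\|\le\eta_0$. Suppose $|v_j|\le\eta_1$ for $m<j\le n$. Then (1) gives
$$|v_m|\le W(z_n)e^{-a(n-m)}|v_n|+\sum_{j=m}^{n-1}W(z_j)e^{-a(j-m)}|e_j|.\tag{5}$$
The first term is $o(1)$ because $\theta_n\in K_0$. The sum is at most $Ce^{(b+2\sigma)n}\delta=o(1)$. So $|v_m|\le\eta_1$, and by downward induction (5) holds for $m=0$. This gives
$$|v_0|\le Ce^{-an}+o(\delta^s)\sum_{j\ge0}e^{-(a-sb-2\sigma)j}=o(\delta^s),$$
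which is (4).

### Step 5. Extension

Taking $t=\theta'$ in (4) gives $|x'-x|=o(1)$. The maps $\phi_1,\dots,\phi_k$ are uniformly continuous and uniformly separated on $K$. Hence $x'=\phi_i(\theta')$ for small $\delta$.

All norms on polynomials of degree at most $s$ are equivalent. Rescaling (4) therefore gives
$$\|D^l(P_{z'}-P_z)(\theta)\|=o(|\theta-\theta'|^{s-l})\qquad(0\le l\le s),$$
uniformly on $K$. Whitney's extension theorem [W] says that polynomials satisfying this condition are the Taylor polynomials of a $C^s$ map on $\mathbb R^p$. Composing this map with $\Pi_M$ near $K$ gives $\psi_i$. For finite $r$, take $s=r$.

For $r=\infty$, intersect the sets $K$ obtained for each $s$ with $2^{-s}\varepsilon$ in place of $\varepsilon$. On the intersection, the jet $(J_l)_{l\ge1}$ satisfies Whitney's condition of every order. The $C^\infty$ case of Whitney's theorem then applies.

In the Lipschitz case, take $s=1$ and $P_z\equiv x$. Now $R$ is bounded by a constant, which replaces (2). Steps 3 and 4 give (4) with $O(\delta)$ on the right. So $\phi_i|_K$ is Lipschitz, and it has a Lipschitz extension. ∎

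## 4. Proof of Theorem B

We project a Pesin block along stable manifolds onto a $c$-plane, which takes the place of the base. We show that the projected measure is not singular, and then that the projection has a Lipschitz inverse on a set of positive measure.

### 4.1. Set-up

Replacing $f$ by $f^{-1}$ if necessary, assume there are no positive exponents. If an $\mathcal H^c$-null set has positive measure, the union of its iterates is $\mathcal H^c$-null and has full measure. So we may assume $\mu\ll\mathcal H^c$. By ergodicity, it suffices to find one Lipschitz image of a subset of $\mathbb R^c$ with positive measure. This is trivial if $c=\dim N$, so let $c<\dim N$.

Embed $N\subset\mathbb R^q$, with nearest point retraction $\Pi$, and extend $f$ to a neighbourhood as $f\circ\Pi$. Let $T_yN=E^c(y)\oplus E^s(y)$ be the Oseledets splitting into zero and negative exponents. Let $P_y$ be the projection of $\mathbb R^q$ onto $E^c(y)$ along $E^s(y)\oplus T_yN^\perp$.

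Choose $a>0$ so that all negative exponents are less than $-a$, and put
$$\gamma=a/20,\qquad\varepsilon=\alpha\gamma/10.$$
In this section $y_j=f^jy$. There is a compact set $\Lambda_0$ of positive measure, on which $P_y$ is continuous, with the following properties for $y\in\Lambda_0$ and $0\le i\le j$.

**(P1)** $\|A_{j-1}\cdots A_i\|\le Ce^{\varepsilon j}$ whenever $\|A_l-Df(y_l)\|\le\eta_0$ for $i\le l<j$.

**(P2)** $\|Df^{j-i}(y_i)(I-P_{y_i})\|\le Ce^{\varepsilon i-a(j-i)}$ and $\|(Df^j(y)|_{E^c})^{-1}P_{y_j}\|\le Ce^{\varepsilon j}$.

**(P3)** There is a $C^1$ disc $W^s(y)\subset N$ centred at $y$ and tangent there to $E^s(y)$. It depends continuously on $y$ in the $C^1$ topology, and $|f^jw-y_j|\le Ce^{-aj}|w-y|$ for $w\in W^s(y)$.

**(P4)** $\mu(B(y,\rho))\le C\rho^c$ for all $\rho>0$.

**(P5)** The forward orbits of distinct points of $\Lambda_0$ do not approach each other exponentially.

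Property (P1) follows from Lemma 1. Properties (P2) and (P3) are the standard estimates and the stable manifold theorem on a Pesin block [BP]. Property (P4) can be arranged because the set where a finite measure has infinite upper $c$-density is $\mathcal H^c$-null [M, Theorem 6.9].

Property (P5) is a known consequence of zero entropy (compare [OW]); here is a proof. Ruelle's inequality gives $h_\mu(f)=0$. For Lebesgue almost every $t$, the $\rho$-neighbourhood of the hyperplane $\{x_i=t\}$ has measure $O(\rho)$. Choose countably many such hyperplanes that separate points, and let $\mathcal P$ be the two-set partition defined by one of them.

By Borel–Cantelli, almost every orbit is at distance at least $n^{-2}$ from this hyperplane at all large times $n$. So two typical, exponentially asymptotic orbits have $\mathcal P$-itineraries that eventually agree. Zero entropy gives $H(\mathcal P\mid\bigvee_{j\ge1}f^{-j}\mathcal P)=0$. Hence, on an invariant set of full measure, each symbol is a function of the later ones, and the itineraries agree at time $0$. This holds for all the chosen hyperplanes, so the two points coincide.

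Translate so that $0\in\operatorname{supp}(\mu|_{\Lambda_0})$. Put $E=E^c(0)\cong\mathbb R^c$, with Lebesgue measure $\operatorname{vol}$. Let $\Lambda$ be the intersection of $\Lambda_0$ with a small closed ball about $0$. By transversality, each $y\in\Lambda$ has a unique small $\pi y\in E$ with $\Pi(\pi y)\in W^s(y)$. The map $\pi:\Lambda\to E$ is continuous, and
$$|f^j(\pi y)-y_j|\le\kappa e^{-aj}\qquad(j\ge0).\tag{6}$$
Here $\kappa$ can be made arbitrarily small by shrinking the ball. By (P5), $\pi$ is injective, so it is a homeomorphism onto its image.

### 4.2. Linearisation

The next two lemmas are a form of the regularity of stable holonomy in the centre direction; compare [LY, Part I].

**Lemma 2.** *If $\kappa$ is small, there are linear maps $H_y:E\to E^c(y)$, measurable in $y\in\Lambda$, with $\frac12|v|\le|H_yv|\le2|v|$, such that $L_{y,n}=Df^n(y)H_y$ has the following properties. First,*
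$$C^{-1}e^{-\varepsilon n}|v|\le|L_{y,n}v|\le Ce^{\varepsilon n}|v|.\tag{7}$$
*Second, there is $n_0$ such that if $n\ge n_0$, $y,y'\in\Lambda$, and $u=\pi y'-\pi y$ satisfies $|u|\le e^{-\gamma n}$, then*
$$|f^ny'-f^ny-L_{y,n}u|\le C(e^{-5\varepsilon n}|u|+e^{-an}),\tag{8}$$
$$\tfrac12|L_{y,n}v|\le|L_{y',n}v|\le2|L_{y,n}v|\qquad(v\in E).\tag{9}$$

*Proof.* Put $\Delta_0=I$ and
$$\Delta_j=\big[Df(f^{j-1}\pi y)-Df(y_{j-1})\big]Df^{j-1}(\pi y)\qquad(j\ge1).$$
Then $Df^n(\pi y)=\sum_{j=0}^nDf^{n-j}(y_j)\Delta_j$. By (P1) and (6), $\|\Delta_j\|\le C\kappa^\alpha e^{-(\alpha a-\varepsilon)j}$ for $j\ge1$, with $C$ independent of $\kappa$. Define
$$H_y=\sum_{j\ge0}(Df^j(y)|_{E^c})^{-1}P_{y_j}\Delta_j|_E.$$
By (P2), $\|H_y-P_y|_E\|\le C\kappa^\alpha$. For small $\Lambda$, the map $P_y|_E$ is close to the inclusion. This gives the bounds on $H_y$, and (7) follows from (P1) and (P2).

The difference $Df^n(\pi y)|_E-L_{y,n}$ consists of the terms $Df^{n-j}(y_j)(I-P_{y_j})\Delta_j$ for $j\le n$, and of $Df^n(y)$ applied to the tail $j>n$ of the series. Since $\alpha a=200\varepsilon$,
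$$\|Df^n(\pi y)|_E-L_{y,n}\|\le Ce^{-(\alpha a-3\varepsilon)n}\le Ce^{-5\varepsilon n}.$$

Now let $w\in E$ with $|w-\pi y|\le e^{-\gamma n}$. For large $n$, (P1) and induction give $|f^jw-f^j\pi y|\le Ce^{\varepsilon j-\gamma n}$ for $j\le n$. Telescoping and using (P1) again,
$$\|Df^n(w)-Df^n(\pi y)\|\le C\sum_{j<n}e^{\varepsilon n}(e^{\varepsilon j-\gamma n})^\alpha e^{\varepsilon j}\le Ce^{-7\varepsilon n}.$$
Thus $\|Df^n(w)|_E-L_{y,n}\|\le Ce^{-5\varepsilon n}$. Integrating from $\pi y$ to $\pi y'$ and using (6) gives (8). Taking $w=\pi y'$ gives $\|L_{y,n}-L_{y',n}\|\le Ce^{-5\varepsilon n}$, which together with (7) implies (9). ∎

For $y\in\Lambda\cap f^{-n}\Lambda$ define
$$G_{y,n}=H_{f^ny}^{-1}L_{y,n}:E\to E.$$

**Lemma 3.** *Let $y,y'\in\Lambda\cap f^{-n}\Lambda$, $u=\pi y'-\pi y$ and $v=\pi f^ny'-\pi f^ny$. If $|G_{y,n}u|\le\rho\le e^{-4\gamma n}$, then*
$$|v-G_{y,n}u|=o(\rho+|v|)\quad\text{as }\rho+|v|\to0,$$
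*uniformly in $y,y'$ and $n$.*

*Proof.* Put $\delta=\rho+|v|$ and $x=f^ny$. Choose $l$ with $e^{-4\gamma(l+1)}<\delta\le e^{-4\gamma l}$. Then $\rho\le e^{-2\gamma(n+l)}$. For large $l$ it follows that $|u|\le Ce^{\varepsilon n}\rho\le e^{-\gamma(n+l)}$.

Apply (8) to $y,y'$ at time $n+l$, and to $f^ny,f^ny'$ at time $l$. Since $L_{y,n+l}=L_{x,l}G_{y,n}$, subtraction gives
$$|L_{x,l}(v-G_{y,n}u)|\le C(e^{-5\varepsilon l}\delta+e^{-al})\le Ce^{-5\varepsilon l}\delta.$$
By (7), $|v-G_{y,n}u|\le Ce^{-4\varepsilon l}\delta$. ∎

### 4.3. The projected measure is not singular

Let $m=\pi_*(\mu|_\Lambda)$.

**Lemma 4.** *The measure $m$ is not singular with respect to $\operatorname{vol}$.*

*Proof.* For $n\ge n_0$, partition $E$ into dyadic cubes of diameter in $(\frac12e^{-\gamma n},e^{-\gamma n}]$. These partitions are nested. Call the preimages of the cubes under $\pi$ the *$n$-tubes*, and let $Q_n(y)$ be the cube containing $\pi y$. Put
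$$S_n(y)=\log|\det(Df^n(y)|_{E^c})|,\qquad Y_n=\{y\in\Lambda\cap f^{-n}\Lambda:|S_n(y)|\le2\}.$$
Let $\widehat Y_n$ be the union of the $n$-tubes that meet $Y_n$. By (9), there is a constant $R$, independent of $n$, with $|S_n|\le R-1$ on $\widehat Y_n$.

*A bound on each tube.* For every cube $Q$ of the $n$-th partition,
$$\mu(Y_n\cap\pi^{-1}Q)\le C\operatorname{vol}Q.\tag{10}$$
To see this, take $y\in Y_n\cap\pi^{-1}Q$, and put $\ell=e^{-\gamma n}$ and $\tau=e^{-5\varepsilon n}\ell$. By (8), the set $f^n\pi^{-1}Q$ lies within $C\tau$ of the $c$-dimensional ellipsoid $f^ny+L_{y,n}\bar B(0,\ell)$. This ellipsoid has volume at most $C\ell^c$, because $S_n(y)\le2$. Its semi-axes are at least $\tau/C$, by (7). So $f^n\pi^{-1}Q$ is covered by $C(\ell/\tau)^c$ balls of radius $C\tau$. By (P4), each ball meets $\Lambda$ in measure at most $C\tau^c$. Invariance of $\mu$ gives (10).

*Recurrence.* The $S_n$ are the Birkhoff sums of the bounded function $S_1$, which has mean zero by Oseledets' theorem. Atkinson's theorem ([At]; see also [Aa, Chapter 8]) says that for an integrable function of mean zero over an ergodic system, the map
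$$(y,t)\mapsto(fy,t+S_1(y))$$
is conservative for $\mu\times\mathrm{Leb}$. Apply Birkhoff's theorem to its first return map to $N\times[-R,R]$. Almost every point of $\Lambda\times[-1,1]$ returns to that set with positive frequency under the first return map.

Suppose the orbit starts at $(y,t)\in\Lambda\times[-1,1]$. A return to $\Lambda\times[-1,1]$ at time $n$ implies $y\in Y_n$. If $y\in\widehat Y_n$, the orbit is in $N\times[-R,R]$ at time $n$. Hence, for almost every $y\in\Lambda$, the times $n\ge n_0$ with $y\in\widehat Y_n$ form an infinite sequence $\sigma_1(y)<\sigma_2(y)<\cdots$, and
$$\liminf_{J\to\infty}\frac1J\#\{j\le J:y\in Y_{\sigma_j(y)}\}>0.\tag{11}$$

*Conclusion.* The set $\{\sigma_j=n\}$ is a union of $n$-tubes. Summing (10) over these tubes and over $n$ gives
$$\mu\{y\in\Lambda:y\in Y_{\sigma_j(y)}\}\le\int_\Lambda\min\Big\{1,\ C\,\frac{\operatorname{vol}Q_{\sigma_j(y)}(y)}{m(Q_{\sigma_j(y)}(y))}\Big\}\,d\mu(y).$$
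If $m$ were singular, the integrand would tend to $0$ almost everywhere as $j\to\infty$, by dyadic differentiation. The left side would then tend to $0$. By Fatou's lemma, this contradicts (11). ∎

Fix $\eta>0$ so small that
$$\frac{1-(2^c+1)\eta}{1+\eta}>\frac34,\qquad(1+\eta)(1+2\eta)^c<\frac32.\tag{12}$$
By Lemma 4 there are a compact set $K\subset\pi\Lambda$ of positive volume and $h>0$ such that
$$h\operatorname{vol}\le m\le(1+\eta)h\operatorname{vol}\quad\text{on subsets of }K.\tag{13}$$
From now on, replace $\Lambda$ by $\pi^{-1}K$ and $m$ by $m|_K$. Lemmas 2 and 3 remain valid.

**Lemma 5.** *For every $n\ge1$ and almost every $y\in\Lambda\cap f^{-n}\Lambda$, we have $|\det G_{y,n}|\le1+\eta$.*

*Proof.* The map $\psi=\pi f^{-n}\pi^{-1}$ is an $m$-preserving homeomorphism from $K'=\pi(\Lambda\cap f^n\Lambda)$ onto $\pi(\Lambda\cap f^{-n}\Lambda)$. For almost every $y$, the point $w=\pi f^ny$ is a Lebesgue density point of $K'$. Lemma 3, with $n$ fixed and $\rho=|G_{y,n}u|$, gives
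$$\psi(K'\cap B(w,t))\subset\pi y+G_{y,n}^{-1}B(0,(1+o(1))t)\qquad(t\to0).$$
Comparing measures by (13) yields $h\le(1+\eta)h/|\det G_{y,n}|$. ∎

### 4.4. Density in dynamical ellipsoids

Put $\mathcal E(y,n,\rho)=\pi y+G_{y,n}^{-1}B(0,\rho)$. These ellipsoids may have unbounded eccentricity, so Lebesgue's density theorem does not apply to them directly. We use instead that the holes of $K$ at different scales have summable volume.

**Lemma 6.** *For almost every $x\in\Lambda$ and all sufficiently small $\rho$, there is $n$ such that $e^{-16\gamma n}\le\rho\le e^{-4\gamma n}$, $y=f^{-n}x\in\Lambda$, and $\mathcal E=\mathcal E(y,n,\rho)$ satisfies*
$$\operatorname{vol}(\mathcal E\setminus K)\le(2^c+1)\eta\operatorname{vol}\mathcal E.\tag{14}$$

*Proof.* Put $\rho_k=2^{-2^k}$, and let $\mathcal Q_k$ be the dyadic cubes of side $\rho_k$. By Lebesgue's theorem there is $K_1\subset K$ of positive volume such that, for all large $k$, each $Q\in\mathcal Q_k$ meeting $K_1$ satisfies $\operatorname{vol}(Q\setminus K)\le\eta\operatorname{vol}Q$.

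Let $U_k$ be the union of the cubes of $\mathcal Q_k$ meeting $K_1$, and put $Z_k=U_{k-1}\setminus U_{k+2}$. The sets $U_k$ decrease, so
$$\sum_k\operatorname{vol}Z_k<\infty.$$

Define $t_k$ by $e^{-8\gamma t_k}=\rho_k$, and let $I_k=\mathbb Z\cap[t_k,2t_k]$. Let $k$ be large, $n\in I_k$ and $\rho\in[\rho_{k+1},\rho_k]$. Then $e^{-16\gamma n}\le\rho\le e^{-4\gamma n}$ and $e^{\varepsilon n}\le\rho_k^{-1/40}$. By (7), the semi-axes of $\mathcal E(y,n,\rho)$ lie between $\rho_k^3$ and $\rho_k^{3/4}$. For comparison, $\rho_{k-1}=\rho_k^{1/2}$ and $\rho_{k+2}=\rho_k^4$.

Let $\mathcal B_{k,n}$ be the set of $y\in\pi^{-1}K_1\cap f^{-n}\Lambda$ for which (14) fails for some $\rho\in[\rho_{k+1},\rho_k]$. We claim that
$$\mu(\mathcal B_{k,n})\le C(\rho_k^{1/4}+\operatorname{vol}Z_k)\qquad(n\in I_k).\tag{15}$$

First discard those $y$ for which $\pi y$ is within $\rho_k^{3/4}$ of the boundary of its cube $Q\in\mathcal Q_{k-1}$. By (13), they have measure at most $C\rho_k^{1/4}$. For the remaining $y$ we have $\mathcal E\subset Q\subset U_{k-1}$.

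The cubes of $\mathcal Q_{k+2}$ that meet $\mathcal E$ lie in the concentric double of $\mathcal E$. Hence
$$\operatorname{vol}\big((\mathcal E\cap U_{k+2})\setminus K\big)\le2^c\eta\operatorname{vol}\mathcal E.$$
So the failure of (14) forces
$$\operatorname{vol}(\mathcal E\cap Z_k\cap Q)>\eta\operatorname{vol}\mathcal E.\tag{16}$$

Fix one point $y_Q\in\pi^{-1}Q$. Since $\operatorname{diam}Q\le e^{-\gamma n}$, (9) shows that every norm $|G_{y,n}\cdot|$ with $\pi y\in Q$ is within a factor $4$ of the single Euclidean norm $|L_{y_Q,n}\cdot|$. By (16), the Hardy–Littlewood maximal function of $1_{Z_k\cap Q}$ for this norm exceeds $16^{-c}\eta$ at $\pi y$.

The weak $(1,1)$ constant is the same for all Euclidean norms. So these points $\pi y$ occupy volume at most $C\operatorname{vol}(Z_k\cap Q)$. Summing over $Q$ and using (13) proves (15).

By (15) and invariance of $\mu$,
$$\int\sum_k\frac{\#\{n\in I_k:f^{-n}x\in\mathcal B_{k,n}\}}{\#I_k}\,d\mu(x)<\infty,$$
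where the sum is over large $k$. For almost every $x$, the summand therefore tends to $0$. By Birkhoff's theorem, the proportion of $n\in I_k$ with $f^{-n}x\in\pi^{-1}K_1$ tends to $m(K_1)>0$. So for all large $k$ there is $n\in I_k$ with $f^{-n}x\in\pi^{-1}K_1\setminus\mathcal B_{k,n}$. If $x\in\Lambda$, this $n$ works for all $\rho\in[\rho_{k+1},\rho_k]$. ∎

### 4.5. The Lipschitz inverse

Let $V$ be the volume of the unit ball of $E$, and put
$$\Sigma(x,\rho)=\{x'\in\Lambda:\ |x'-x|\le3\rho,\ \ |\pi x'-\pi x|\le(1+\eta)\rho\}.$$
We claim that for almost every $x\in\Lambda$ and all small $\rho$,
$$\mu(\Sigma(x,\rho))\ge\tfrac34hV\rho^c.\tag{17}$$

Take $n,y,\mathcal E$ from Lemma 6, and let $D=f^n(\pi^{-1}\mathcal E)$. By (13), (14) and Lemma 5,
$$\mu(D)=m(\mathcal E)\ge\frac{1-(2^c+1)\eta}{1+\eta}\,hV\rho^c.$$

Let $x'=f^ny'\in D$ and $u=\pi y'-\pi y$. Then $|L_{y,n}u|\le2\rho$ and $|u|\le Ce^{\varepsilon n}\rho\le e^{-\gamma n}$. Also $e^{-an}=o(\rho)$, since $a=20\gamma$. So (8) gives
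$$|x'-x|\le2\rho+o(\rho)<3\rho.$$
If moreover $x'\in\Lambda$, then $\pi x'-\pi x=o(1)$ by continuity of $\pi$. Lemma 3 improves this to $|\pi x'-\pi x|\le(1+o(1))\rho$. Hence $D\cap\Lambda\subset\Sigma(x,\rho)$.

By the density theorem for Radon measures [M, Corollary 2.14] and (P4), for almost every $x\in\Lambda$,
$$\mu(D\setminus\Lambda)\le\mu(B(x,3\rho)\setminus\Lambda)=o(\rho^c).$$
Together with (12), this proves (17).

Choose $\rho_*>0$ and a set $\Lambda_*\subset\Lambda$ of positive measure and diameter at most $\rho_*$, on which (17) holds for all $\rho\le\rho_*$. Let $x\ne x'$ lie in $\Lambda_*$, and put $\rho=|x-x'|/7$. The sets $\Sigma(x,\rho)$ and $\Sigma(x',\rho)$ are disjoint, so their union has measure at least $\frac32hV\rho^c$.

If $|\pi x-\pi x'|\le\eta\rho$, both sets lie in $\pi^{-1}\bar B(\pi x,(1+2\eta)\rho)$. By (12) and (13), that set has measure less than $\frac32hV\rho^c$, a contradiction. Therefore
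$$|x-x'|\le\frac7\eta\,|\pi x-\pi x'|\qquad(x,x'\in\Lambda_*).$$
So $\Lambda_*$ is a Lipschitz image of a subset of $\mathbb R^c$, and Theorem B follows. ∎

## 5. Proof of Proposition C

**Part 1.** Suppose $\phi$ agrees with an analytic map $\psi_0$ on a set of positive measure. Choose a ball $B_0=B(\theta_0,\rho)$ in the domain of $\psi_0$, with $\rho<1/4$, in which they agree on a proportion greater than $1-2^{-d-1}$. On $B_n=B_0+n\omega$ define the analytic map
$$\psi_n(\theta+n\omega)=g_\theta^n(\psi_0(\theta)).$$
It agrees with $\phi$ on at least the same proportion of $B_n$.

If the concentric half-balls of $B_n$ and $B_l$ meet, then $B_n\cap B_l$ is connected and contains a ball of radius $\rho/2$. So $\psi_n=\psi_l$ on a set of positive measure, and hence on all of $B_n\cap B_l$. The half-balls cover $\mathbb T^d$, so the restrictions of the $\psi_n$ to them glue to an analytic invariant graph $\psi$. By ergodicity, $\phi=\psi$ almost everywhere.

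**A criterion for Parts 2–4.** Suppose $\phi$ is measurable on $\mathbb T^1$, $h_k\to0^+$, and
$$\operatorname{dist}(\phi(\theta+h_k),\phi(\theta))/h_k\to\infty\quad\text{in measure}.\tag{18}$$
Then $\phi$ is not Lipschitz on any set $K$ of positive measure, because $\mathrm{Leb}(K\cap(K-h_k))\to\mathrm{Leb}(K)$.

It follows that $\mu_\phi$ vanishes on every Lipschitz curve $(\gamma_1,\gamma_2)$. Indeed, up to a null set, the image of $\gamma_1$ is covered by the images of countably many sets on which $\gamma_1$ is bi-Lipschitz [Fe, 3.2.2–3.2.3]. Each corresponding piece of the curve is a Lipschitz graph.

**Part 3.** We use a lacunary coboundary, following Furstenberg [Fu]. Put $q_1=2$, $q_{k+1}=2^{q_k^2}$, and
$$\omega=\sum_k q_k^{-1},\qquad u(\theta)=\sum_kk^{-2}\cos2\pi q_k\theta.$$
Then $\omega$ is irrational and $\operatorname{dist}(q_k\omega,\mathbb Z)\le2q_k/q_{k+1}$. So $u(\theta+\omega)-u(\theta)$ is analytic. The map
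$$(\theta,x)\mapsto(\theta+\omega,\ x+u(\theta+\omega)-u(\theta))$$
has the invariant graph $u\bmod1$, with $\lambda=0$. For $h_k=1/(2q_k)$,
$$u(\theta+h_k)-u(\theta)=-2k^{-2}\cos2\pi q_k\theta+O(q_{k-1}/q_k).$$
This gives (18).

**Part 2.** Let $w$ be periodic with $w^{(r)}=u$. Take the product of an irrational rotation with a smooth circle diffeomorphism having a hyperbolic sink at $0$. Conjugate it by $(\theta,x)\mapsto(\theta,x+w(\theta))$. The result is a $C^r$ skew product with invariant graph $w$ and $\lambda<0$.

If $w$ agreed with a $C^{r+1}$ map on a set of positive measure, their $r$-th derivatives would agree on a compact perfect subset of positive measure. Then $u$ would be Lipschitz on that subset, contrary to (18).

**Part 4.** Take a $C^\infty$ diffeomorphism of a closed surface with a horseshoe, coded by a conjugacy $\iota$ from the shift on $\{0,1\}^{\mathbb Z}$. There is $L>1$ such that sequences differing at a position $n\ge0$ have images at distance at least $C^{-1}L^{-n}$. Form the product with the rotation by $\omega$. Every measurable $P\subset\mathbb T^1$ gives an invariant graph
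$$\phi_P(\theta)=\iota\big((1_P(\theta+n\omega))_{n\in\mathbb Z}\big),$$
whose fibre exponents have opposite signs.

Let $\mathcal O_k$ consist of those $P$ for which there are $n\ge1$ and $0<h<L^{-n}/k$ with the following property: for a set of $\theta$ of measure greater than $1-1/k$, the $P$-itineraries of $\theta$ and $\theta+h$ differ at some time in $[0,n]$. This set is open for the complete metric $\mathrm{Leb}(P\triangle P')$.

It is also dense. Given a short interval $J$, choose $n$ so that every orbit segment of length $n$ meets the left half of $J$. Inside $J$, replace $P$ by alternating intervals of a sufficiently small length $h$. The modified set lies in $\mathcal O_k$.

By Baire's theorem there is $P\in\bigcap_k\mathcal O_k$, and $\phi_P$ satisfies (18). The measure $\mu_{\phi_P}$ is isomorphic to the rotation, so it has zero entropy. It has exactly one zero exponent and satisfies $\mu_{\phi_P}\ll\mathcal H^1$, but it vanishes on every Lipschitz curve. ∎
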